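\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate,hyperref}

\declaretheorem[name=Theorem]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTT}{\mathfrak{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GSp}{\mathrm{GSp}}
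\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\hyp}[1]{\textup{(\textsc{#1})}}

\title{Local characterizations of Hida families of Yoshida lifts at almost all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deo and Palvannan characterized the Hida families of stable Yoshida lifts, among the genus two Hida families with a given residual representation, by (i) density of de Rham specializations of weight $(k,2)$ and (ii) decomposability at $p$. They assume that the dual of an Asai Selmer group is pseudo-null and cyclic. We prove both characterizations with no hypothesis on Selmer groups for the new families at a density one set of admissible tame levels, when the residual representation has full image over a field other than $\F_p$. At a fixed level, we show that the two assumptions can be replaced by a finite condition on a mod $p$ Selmer group, and also that cyclicity can be weakened. The main new input is that, in a family that would violate either characterization, certain Frobenius eigenvalues at primes of the level are characters of weight space.
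\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Coleman and Greenberg asked whether an ordinary cuspidal eigenform of weight at least two must have complex multiplication if its $p$-adic Galois representation splits at $p$. Ghate and Vatsal \cite{GV} answered the question for Hida families. Under mild residual hypotheses, a family has CM if and only if it has infinitely many classical specializations of weight one, if and only if it splits at $p$. Their proof rests on a classicality theorem in weight one and on the finiteness of the image in that weight. For residually induced families, Castella and Wang-Erickson \cite{CWE} found a second approach through Ribet's method \cite{Ri}. It requires a class group to be pseudo-null and cyclic.

Deo and Palvannan carried the second approach over to genus two. There the CM families are replaced by families of stable Yoshida lifts from a real quadratic field, and weight one by the weights $(k,2)$.

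\begin{theorem*}[Deo--Palvannan {\cite[Theorem 3]{DP}}]
Assume \cite[Set-up 1.1]{DP}, and let $\FF$ be a Hida family of minimal level lifting the given residual representation.
\begin{enumerate}
\item If $\Sel_{\mathrm{int}}(K,\mathfrak{D})^\vee$ is pseudo-null and cyclic, then $\FF$ is a family of stable Yoshida lifts if and only if its de Rham specializations of weight $(k,2)$ are dense.
\item If $\Sel_{\mathrm{ur},p}(K,\mathfrak{D})^\vee$ is pseudo-null and cyclic, then $\FF$ is a family of stable Yoshida lifts if and only if it is decomposable at $p$.
\end{enumerate}
\end{theorem*}

The Selmer groups here are attached to the Asai representation of a family of Hilbert modular forms. We know of no other result of this kind in genus two. Pseudo-nullity is conjectural, and an example in \cite[\S9]{DP} indicates that Ribet's method alone cannot dispense with cyclicity. The approach of Ghate--Vatsal is set aside in \cite{DP}, in part because forms of weight $(k,2)$ have infinite Galois image.

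We combine the two approaches by means of two further inputs. The first is the classicality theorem of Boxer, Calegari, Gee and Pilloni \cite{BCGP2}. We use it to show that a family violating either characterization has a dense set of classical points of weight $(2,2)$. The second is a remnant of finite image: on a form of weight $(2,2)$ which is new of level $\Gamma_0^{(2)}(\ell)$, the eigenvalues of $U_\ell$ are roots of unity. Hence, along the family, the eigenvalue of $U_\ell$ is essentially a character of weight space. Rigidity arguments of this type are due to Hida \cite{Hi11}, and Stubley \cite{St} applied them to forms of weight one.

The consequence for Ribet's method is that one of the mod $p$ Selmer classes which it produces has coordinates in the prime field $\F_p$ at all such $\ell$. We then show that for almost all levels there is no such class. This last step is in the spirit of the use of auxiliary primes by Ramakrishna \cite{Ra} and of governing fields by Klagsbrun, Mazur and Rubin \cite{KMR}.

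\subsection{Setting: the residual representation}
Let $p\geq7$ be a prime and $K$ a real quadratic field in which $p$ splits, with quadratic character $\chi_K$. (The hypothesis \hyp{cong-ram} of \cite{DP} also forces $p\geq 7$.) We write $G_\ell\supset I_\ell$ for decomposition and inertia groups, $\Frob_\ell$ for an arithmetic Frobenius element, and $\epsilon$ for the cyclotomic character, of Hodge--Tate weight $1$.

\begin{setup}\label{setup}
Let $q$ be a power of $p$. Let $\bar\rho:G_\Q\to\GSp_4(\F_q)=\GSp(\bar V)$ have similitude character $\bar\nu$ equal to an odd power of $\epsilon \bmod p$. We assume the following throughout.
\begin{itemize}[leftmargin=6.5em]
\item[\hyp{ind}] $\bar V$ is an orthogonal sum of planes $\bar V_1$, $\bar V_2$, which are preserved by $G_K$ and interchanged by the other elements of $G_\Q$. We write $\bar\tau$ for the representation of $G_K$ on $\bar V_1$.
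\item[\hyp{$p$-dist}] The semisimplification of $\bar\rho|_{G_p}$ is a sum of four distinct characters.
\item[\hyp{bigimage}] $\bar\rho(G_K)\supset\SL_2(\F_p)\times\SL_2(\F_p)$.
\end{itemize}
In statements about decomposability, and only there, we also assume:
\begin{itemize}[leftmargin=6.5em]
\item[\hyp{resindec}] $\bar V_1$ and $\bar V_2$ are absolutely indecomposable representations of $G_p$.
\end{itemize}
\end{setup}

Let $\bar W$ be the five-dimensional space of self-adjoint endomorphisms of $\bar V$ of trace zero. We give it the action and the invariant form
\begin{equation}\label{eq:W}
g\cdot e=\chi_K(g)\,\bar\rho(g)e\bar\rho(g)^{-1},\qquad (e,e')=\tfrac14\mathrm{Tr}(ee').
\end{equation}
One has $e^2=(e,e)$. The element $\bar\xi$ acting as $1$ on $\bar V_1$ and as $-1$ on $\bar V_2$ is fixed by $G_\Q$. Its orthogonal complement $\bar A$ is a twisted Asai representation. The restriction of $\bar A$ to $G_K$ is $\Hom(\bar V_1,\bar V_2)$, which is absolutely irreducible.

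\begin{definition}
A prime $\ell\neq p$, unramified in $K$, is \emph{admissible} if $p\nmid\ell^4-1$, the group $\bar\rho(I_\ell)$ is unipotent (possibly trivial), and the eigenvalues of $\bar\rho(\Frob_\ell)$ are
\[
b,\quad\chi_K(\ell)b,\quad\ell b,\quad\chi_K(\ell)\ell b,\qquad\text{where }\ \bar\nu(\Frob_\ell)=\chi_K(\ell)\ell b^2 .
\]
\end{definition}

This is the level raising congruence for $\bar\tau$ at all primes above $\ell$, with Atkin--Lehner signs of product $+1$. The opposite sign gives local representations of type Va, which have no vectors of level $\Gamma_0^{(2)}(\ell)$ \cite[Table A.15]{RS}.

\subsection{Setting: Hida families for $\GSp_4$}
Fix a finite field $\F\supset\F_{q^2}$ containing the eigenvalues of all $\bar\rho(g)$. Let $\mathcal O$ be its ring of Witt vectors and $\Lambda=\mathcal O[[y_1,y_2]]$. Let $N$ be prime to $p$. Let $(\TT,\m)$ be a local component, with residual representation $\bar\rho$, of the ordinary Hecke algebra of tame level $\Gamma_0^{(2)}(N)$ over $\Lambda$ \cite{Hi02,Pi}. It is generated by the operators away from $Np$ and the two $U_p$-operators.

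A \emph{Hida family} $\FF$ is a quotient $\II$ of $\TT$ by a minimal prime. It carries a Galois representation $\rho_\FF$. A specialization $x:\II\to\overline\Q_p$ has \emph{weight} $(k_1,k_2)\in\Z^2$ if $x(1+y_i)(1+p)^{-k_i}$ is a root of unity for $i=1,2$. We consider three properties of $\FF$.
\begin{itemize}[leftmargin=4em]
\item[(Yos)] $\rho_\FF$ is induced from $G_K$.
\item[(dR)] The specializations of weight $(k,2)$ which are de Rham at $p$ are Zariski dense.
\item[(dec)] The specializations which are decomposable on $G_p$ are Zariski dense.
\end{itemize}
Property (Yos) says that $\FF$ is a family of stable Yoshida lifts; see \cite[Remark 5.1 and \S7]{DP}. As in \cite{DP}, the desired characterizations are
\[
\text{(GV1)}\quad \text{(dR)}\iff\text{(Yos)},\qquad\qquad \text{(GV2)}\quad \text{(dec)}\iff\text{(Yos)}.
\]

\subsection{Main results}
In Section \ref{sec:selmer} we define a quotient $\TTT$ of $\TT$ which cuts out the induced locus. We also define dual Asai Selmer groups $\XX_\dR\twoheadrightarrow\XX_\dec$ over $\TTT$, and finite-dimensional residual Selmer groups
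\[
\Sel_\dec(\overline\F_p)\subset\Sel_\dR(\overline\F_p)\subset H^1(\Q,\bar A\otimes_{\F_q}\overline\F_p).
\]
In the setting of \cite{DP}, the modules $\XX_\dR$ and $\XX_\dec$ are quotients of $\Sel_{\mathrm{int}}(K,\mathfrak D)^\vee$ and $\Sel_{\mathrm{ur},p}(K,\mathfrak D)^\vee$ (Remark \ref{rem:compare}). So our first result, which uses only Ribet's method, contains the theorem of Deo--Palvannan.

\begin{restatable}{Theorem}{thmone}\label{thm:one}
Assume Set-up \ref{setup}. Suppose that $\XX_\dR$ is pseudo-null over $\Lambda$, is generated by two elements over $\TTT$, and is cyclic after localization at each non-maximal prime of $\TTT$. Then \textup{(GV1)} holds for every family of $\TT$. The same hypotheses on $\XX_\dec$ imply \textup{(GV2)}.
\end{restatable}

The next result assumes neither pseudo-nullity nor cyclicity. An admissible prime $\ell$ dividing $N$ exactly once is called \emph{rigid} for $\FF$ in either of the following cases:
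\begin{itemize}
\item $\ell$ is inert in $K$ and $\rho_\FF$ is ramified at $\ell$;
\item $\ell$ splits in $K$ and $\bar\tau$ is ramified at both primes above $\ell$.
\end{itemize}
For such $\ell$, the space $(\bar A\otimes\overline\F_p)^{G_\ell}$ is a non-degenerate line (Lemma \ref{lem:ell}). Let $a_\ell$ be a generator with $(a_\ell,a_\ell)=-1$; it is unique up to sign. Put
\[
\lambda_\ell(c)=\big(c(\Frob_\ell),a_\ell\big)\in\overline\F_p\qquad\text{for } c\in H^1(\Q,\bar A\otimes\overline\F_p).
\]
This is well defined, since $g\mapsto(c(g),a_\ell)$ is a homomorphism on $G_\ell$, and is unramified because $p\nmid\ell-1$.

\begin{restatable}{Theorem}{thmtwo}\label{thm:two}
Assume Set-up \ref{setup}. Let $\Sigma$ be a set of rigid primes for a Hida family $\FF$. Suppose that no non-zero $c\in\Sel_\dR(\overline\F_p)$ satisfies $\lambda_\ell(c)\in\F_p$ for all $\ell\in\Sigma$. Then \textup{(GV1)} holds for $\FF$. The same hypothesis on $\Sel_\dec(\overline\F_p)$ implies \textup{(GV2)}.
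\end{restatable}

In the setting of \cite{DP}, every admissible prime dividing the conductor $M$ of $\bar\tau$ is rigid for every family. If, for instance, the residual Selmer group is spanned by one class $c$, then it is enough that two of the numbers $\lambda_\ell(c)$ be linearly independent over $\F_p$.

Our main theorem has no hypothesis on Selmer groups.

\begin{restatable}{Theorem}{thmthree}\label{thm:three}
Assume Set-up \ref{setup}, and suppose that $q>p$ and $\bar\rho(G_K)\supset\SL_2(\F_q)\times\SL_2(\F_q)$. Fix $N_0$ prime to $p$ such that $\bar\rho$ is unramified outside $N_0p$. Let $\NN$ be the set of squarefree products of admissible primes not dividing $N_0$. Then the following holds for all $Q$ in a subset of $\NN$ of relative natural density one: every Hida family of tame level $\Gamma_0^{(2)}(N_0Q)$ which lifts $\bar\rho$, and whose Galois representation is ramified at all primes dividing $Q$, satisfies \textup{(GV1)} and \textup{(GV2)}.
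\end{restatable}

\begin{remark}
Theorem \ref{thm:three} is not obtained by showing that our Selmer groups are small. When such a family exists, the Greenberg--Wiles formula bounds $\dim\Sel_\dec(\overline\F_p)$ below by the number of split primes dividing $Q$, minus a constant. So $\XX_\dR$ and $\XX_\dec$ are non-cyclic for almost all $Q$.
\end{remark}

\begin{remark}
We do not prove (GV1) and (GV2) at every level, and Theorem \ref{thm:three} omits the case $q=p$; see Section \ref{sec:limits}. Like \cite{BCGP2}, Theorems \ref{thm:two} and \ref{thm:three} use Arthur's classification for $\GSp_4$ \cite{GT}, whose status is discussed in \cite[\S1.6]{BCGP2}.
\end{remark}

\tableofcontents

\section{Siegel modular forms of genus two}

This section collects the automorphic facts that we need.

\subsection{The ordinary Hecke algebra}
Let $S$ be the set of places dividing $Np\infty$. Call a specialization \emph{classical} if it comes from a cusp form of level $\Gamma_0^{(2)}(N)$ and cohomological weight. We use the following standard properties; see \cite{Hi02,Pi} and \cite[\S\S3--4]{DP}.
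\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\TT$ is reduced, and is finite and torsion-free over $\Lambda$. For every $C$, the classical specializations with $k_1-k_2\geq C$ and $k_2\geq C$ are dense in each family.
\item\label{P2} There is a lift $\rho:G_{\Q,S}\to\GSp(V)$ of $\bar\rho$, with $V$ free over $\TT$. Its similitude character $\nu$ is unramified outside $p$, and in weight $(k_1,k_2)$ it equals $\epsilon^{k_1+k_2-3}$ up to finite order. The image of $\TT[G_p]$ in $\mathrm{End}(V)$ contains orthogonal idempotents $e_1,\dots,e_4$ of rank one such that $\Fil_i=\bigoplus_{j\leq i}e_jV$ is $G_p$-stable and $\Fil_i^\perp=\Fil_{4-i}$. In weight $(k_1,k_2)$, the characters $\chi_1,\dots,\chi_4$ on the graded pieces are de Rham with weights $k_1+k_2-3$, $k_1-1$, $k_2-2$, $0$.
\item\label{P3} The automorphic representation of a classical specialization is of general type. At each $\ell\neq p$ it is tempered and satisfies local-global compatibility \cite{Mok}, \cite[\S\S2.7, 2.9]{BCGP1}.
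\end{enumerate}
In \ref{P2}, the idempotents are lifted from the residual representation using \hyp{$p$-dist}, and the filtration is checked at classical specializations \cite{Ur}.

\subsection{Classicality in weight $(2,2)$}\label{subsec:class}
Fix any tame level; one reduces to a neat level by taking invariants under a finite group after inverting $p$. The higher Hida theory of Boxer and Pilloni \cite{BP} provides four perfect complexes of $\Lambda$-modules with Hecke action, indexed by the lengths $i=0,\dots,3$ of the Kostant representatives. Let $H^i_\kappa$ be the cohomology in degree $i$ of the fibre of the $i$th complex at $\kappa:\Lambda\to\overline\Q_p$, localized at $\bar\rho$. We need two facts, for which see \cite{BP} and \cite[\S\S4, 7]{BCGP2}.
\begin{itemize}
\item For sufficiently regular algebraic $\kappa$, the $H^i_\kappa$ are the ordinary parts of the four classical coherent cohomology groups with the corresponding infinitesimal character.
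\item For $\kappa$ of weight $(2,2)$, with any finite order character, they are the ordinary parts of the four higher Coleman cohomology groups. In particular $H^0_\kappa$ consists of ordinary overconvergent forms.
\end{itemize}
Eigensystems below include the operators at $p$.

\begin{theorem}[Boxer--Calegari--Gee--Pilloni {\cite[Theorem 4.12.4]{BCGP2}}]\label{thm:BCGP}
Let $\kappa$ have weight $(2,2)$ and let $f\in H^0_\kappa$ be an eigenform. Suppose that $\bar\rho_f$ is irreducible, that the Zariski closure of the image of $\rho_f$ contains $\mathrm{Sp}_4$, and that $\rho_f$ is de Rham at $p$. Suppose also that the eigensystem of $f$ has a one-dimensional eigenspace in each $H^i_\kappa$. Then $f$ is classical.
\end{theorem}

The last hypothesis ensures that $f$ lifts to an eigenvector in completed cohomology. There the Sen operator is identified with the obstruction to classicality; see \cite[\S1.3]{BCGP2}.

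\subsection{The operator $U_\ell$ in weight $(2,2)$}
Let $J\subset\GSp_4(\Z_\ell)$ be the Siegel parahoric subgroup. We normalize the double coset operator $U_\ell$ of $\mathrm{diag}(\ell,\ell,1,1)$ so that it acts on Fourier coefficients by $a(T)\mapsto a(\ell T)$. The Hecke algebra computation below is standard; compare \cite{Sc}.

\begin{lemma}\label{lem:kronecker}
Let $\pi$ be a cuspidal automorphic representation generated by a holomorphic form of weight $(2,2)$. If $\pi_\ell$ is not spherical, then every eigenvalue of $U_\ell$ on $\pi_\ell^J$ is a root of unity.
\end{lemma}

\begin{proof}
Use the unitary normalization of the group action. In $2\times2$ blocks, put $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-\ell&0\end{smallmatrix}\right)$. Then $w$ normalizes $J$, the operator $R=[JsJ]$ is self-adjoint, and in weight $(2,2)$ one has $U_\ell=\ell^{-1}Rw$.

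Identify $\GSp_4(\Z_\ell)/J$ with the set of Lagrangian planes in $\F_\ell^4$. The operator $R$ sums over the planes transverse to a given one, and these correspond to the $\ell^3$ symmetric $2\times2$ matrices. Two distinct planes have $\ell^3-\ell^2$ common transverse planes: one counts invertible symmetric matrices if the two are transverse, and symmetric matrices with a specified diagonal entry non-zero otherwise. Hence
\[
R^2=\ell^2+(\ell^3-\ell^2)\,\mathrm{tr},
\]
where $\mathrm{tr}$ is the trace to level $\GSp_4(\Z_\ell)$. This trace vanishes on $\pi_\ell^J$, so $U_\ell$ is unitary there.

The space of cusp forms of weight $(2,2)$ and its Hecke action are defined over $\Q$. So the same argument applies to every $\mathrm{Aut}(\mathbb C)$-conjugate of the finite part of $\pi$. Thus all conjugates of an eigenvalue have absolute value $1$.

Finally, consider at a fixed level the forms whose Fourier coefficients are algebraic integers at all the cusps given by $\prod_{r\neq\ell}\GSp_4(\Z_r)$. They form a lattice by the $q$-expansion principle \cite[Chapter V]{FC}. The operator $U_\ell$ permutes these cusps and replaces $a(T)$ by $a(\ell T)$, so it preserves the lattice. Its eigenvalues are therefore algebraic integers, and Kronecker's theorem applies.
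\end{proof}

\section{Shapes of the Galois representations}

Fix a family $\FF$ with coefficient ring $\II$. We study its Galois representation globally, at $p$, and at rigid primes, and then prove the rigidity statement behind Theorem \ref{thm:two}.

\subsection{The induced locus}
Define the rank five $\TT$-module $W$ from $V$ as in \eqref{eq:W}. Since $\bar W=\langle\bar\xi\rangle\oplus\bar A$, the coinvariants of $W$ are cyclic, say $W_{G_\Q}\cong\TT/\BB$. As $W$ is self-dual, for any proper ideal $\mathfrak a$ of $\TT$ we have
\begin{equation}\label{eq:B}
\bar\xi\text{ lifts to }(W/\mathfrak aW)^{G_\Q}\iff\BB\subset\mathfrak a .
\end{equation}
Fix a lift $\xi\in(W/\BB W)^{G_\Q}$ of $\bar\xi$, and put $\bb=\BB\II$.

\begin{lemma}\label{lem:image}
\begin{enumerate}
\item If $\bb=0$, then $\FF$ satisfies \textup{(Yos)}.
\item If $x$ has weight $(2,2)$ and $x(\bb)\neq0$, then the Zariski closure of the image of $\rho_x$ contains $\mathrm{Sp}_4$.
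\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescale $\xi\in W_\II$ so that $\xi^2=1$. Its two eigenspaces are preserved by $G_K$ and interchanged by the other elements of $G_\Q$.

(2) Let $\mathfrak h\subset\mathfrak{sp}_4$ be the Lie algebra of the Zariski closure of the projective image. It is reductive because $\rho_x$ is irreducible, and non-zero because $\chi_1/\chi_3$ has infinite order at $x$. By \hyp{bigimage}, $\mathfrak{sp}(\bar V)$ is a sum of absolutely irreducible representations of dimensions $4$ and $6$. So every Galois-stable subspace of $\mathfrak{sp}_4$ has dimension $0$, $4$, $6$ or $10$. The centre of $\mathfrak h$ has dimension at most $2$, hence is zero. Thus $\mathfrak h$ is $\mathfrak{sp}_4$ or $\mathfrak{sl}_2\times\mathfrak{sl}_2$.

In the second case, $\mathfrak h$ kills exactly one line of $W_x$, and this line is non-degenerate. The group $G_\Q$ acts on it by a character of order at most $2$. The character is residually trivial, hence trivial. So $W_x$ has non-zero coinvariants and $x(\bb)=0$, contrary to assumption.
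\end{proof}

\begin{lemma}\label{lem:lift}
Let a group $H$ act linearly on a finite free $\II$-module $E$. Suppose that $E^H\to(E/\m E)^H$ is surjective. Then $(E/\mathfrak aE)^H=E^H/\mathfrak aE^H$ for every ideal $\mathfrak a$.
\end{lemma}

\begin{proof}
Write $E=E_0\oplus E_1$, where $E_0$ is spanned by invariant lifts of a basis of $(E/\m E)^H$. There are $h_1,\dots,h_n\in H$ such that $v\mapsto(h_iv-v)_i$ is injective on $E_1/\m E_1$. This map is then split injective on $E_1$. Hence $(E/\mathfrak aE)^H=E_0/\mathfrak aE_0$ for all $\mathfrak a$.
\end{proof}

\subsection{The shape at $p$}
For a Lagrangian summand $L\subset V$, the elements of $W$ killing $L$ form an isotropic line $W(L)$, isomorphic to $\det L\otimes\nu^{-1}\chi_K$. The elements preserving $L$ form $W(L)^\perp$. Restriction to $L$ identifies $W(L)^\perp/W(L)$ with $\mathrm{ad}^0L\otimes\chi_K$.

Put $W^+=W(\Fil_2)$. The constituents of $W|_{G_p}$ are $1$, $(\chi_1/\chi_2)^{\pm1}$ and $(\chi_1/\chi_3)^{\pm1}$, and $G_p$ acts on $W^+$ by $\chi_1/\chi_3$. By \hyp{$p$-dist}, the vector $\bar\xi$ spans both $\bar W^{G_p}$ and $(\bar W/\bar W^+)^{G_p}$.

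\begin{lemma}\label{lem:p}
\begin{enumerate}
\item If $\FF$ satisfies \textup{(dR)}, then $\bar\xi$ lifts to $(W_\II/W_\II^+)^{G_p}$, and every specialization of weight $(2,2)$ is de Rham.
\item Assume \hyp{resindec}. If $\FF$ satisfies \textup{(dec)}, then $\bar\xi$ lifts to $W_\II^{G_p}$, and $\FF$ satisfies \textup{(dR)}.
\item \textup{(Yos)} implies \textup{(dR)} and \textup{(dec)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (dR) holds if and only if $\Fil_2$ splits over $\II$ as $\chi_1\oplus\chi_2$; compare \cite[Theorem 4.3]{DP}. At a de Rham point of weight $(k,2)$, the representation $\Fil_2\otimes\chi_2^{-1}$ is Hodge--Tate with weights $0,0$. So inertia has finite image on it \cite{Sen}. Its extension class is then unramified, hence zero because $\chi_1\neq\chi_2$ at that point. Therefore $e_1\rho(g)e_2$ vanishes there for all $g\in G_p$. Under (dR) it vanishes over $\II$.

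Conversely, suppose $\Fil_2$ splits. In weight $(k,2)$ with $k\geq2$, the module $\Hom(V/\Fil_2,\Fil_2)$ is a sum of de Rham characters of weight $k-1\geq1$. For such characters $H^1=H^1_g$ \cite[\S3]{BK}. So every such specialization is de Rham.

(1) The endomorphism $e_1-e_2$ of $\Fil_2$ is an invariant element of $\mathrm{ad}^0\Fil_2\subset W_\II/W_\II^+$ with non-zero reduction.

(2) An idempotent commuting with $\rho_x(G_p)$ commutes with all the $e_i$, so it is a sum of some of them. There are finitely many such sums. Hence one of them, say $e\neq0,1$, commutes with $\rho_\FF(G_p)$. By \hyp{resindec}, it reduces to the projector onto $\bar V_1$ or $\bar V_2$. As $\det\bar V_i=\bar\nu$, it equals $e_1+e_4$ or $e_2+e_3$. Thus $\Fil_2$ splits. The image and kernel of $e$ are orthogonal by \hyp{$p$-dist}, so $\pm(2e-1)\in W_\II$ is the required lift.

(3) Property (dec) is clear, since $G_p\subset G_K$. A non-trivial idempotent commuting with $\rho_\FF(G_K)$ is again a sum of some $e_i$. Its reduction commutes with $\bar\rho(G_K)$, so it is the projector onto $\bar V_1$ or $\bar V_2$. As in (2), $\Fil_2$ splits.
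\end{proof}

\subsection{The shape at a rigid prime}

\begin{lemma}\label{lem:ell}
Let $\ell$ be rigid for $\FF$. Then $\rho_\FF(\Frob_\ell)$ has eigenvalues $\alpha,\beta,\ell\alpha,\ell\beta\in\II$, with $\ell\alpha\beta=\nu(\Frob_\ell)$ and
\[
u_\ell:=\chi_K(\ell)\,\alpha/\beta\equiv1\pmod\m .
\]
There is a $G_\ell$-stable decomposition $W_\II=P\oplus P^\perp$ with $(P^\perp/\m P^\perp)^{G_\ell}=0$. Here $P$ is unramified, and is the sum of two isotropic lines on which $\Frob_\ell$ acts by $u_\ell$ and $u_\ell^{-1}$. In particular $\bar A^{G_\ell}$ is a non-degenerate line.
\end{lemma}

\begin{proof}
The classical specializations have Iwahori-fixed vectors at $\ell$. By \ref{P1} and \ref{P3}, inertia therefore acts unipotently. Let $\mathsf n\in\mathfrak{sp}(V_\II)$ be the logarithm of a generator of its image, and let $\Phi=\rho_\FF(\Frob_\ell)$. Then $\mathsf n\neq0$ and $\Phi\mathsf n\Phi^{-1}=\ell\mathsf n$. Write $\nu_\ell=\nu(\Frob_\ell)$.

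By Hensel's lemma, $V_\II=V'\oplus V''$, where the residual eigenvalues of $\Phi$ are $b,\chi_K(\ell)b$ on $V'$ and $\ell$ times these on $V''$. Since $\ell^4\not\equiv1\pmod p$, a comparison of eigenvalues shows that $V'$ and $V''$ are Lagrangian, that $\mathsf nV'\subset V''$, and that $\mathsf nV''=0$. The form $\sigma(v,v')=\langle v,\mathsf nv'\rangle$ on $V'$ is symmetric and non-zero, and $\Phi$ multiplies it by $\nu_\ell/\ell$.

We claim that $V'$ has a basis $v_1,v_2$ of $\sigma$-isotropic eigenvectors of $\Phi$. If $\ell$ is inert, the residual eigenvalues $\pm b$ are distinct, so there is an eigenbasis. It is isotropic because $\nu_\ell/\ell\equiv-b^2\neq b^2$. If $\ell$ splits, then $\mathsf n$ has rank two modulo $\m$, so $\sigma$ is perfect. It has an isotropic basis since $\F\supset\F_{q^2}$. If $\Phi$ interchanged the two isotropic lines, its determinant on $V'$ would be $-\nu_\ell/\ell\equiv-b^2$. This determinant is $b^2$ modulo $\m$, so the claim follows.

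Let $\alpha,\beta$ be the eigenvalues on $v_1,v_2$. Since $\sigma(v_1,v_2)\neq0$, we get $\alpha\beta=\nu_\ell/\ell$. Let $v_1^*,v_2^*$ be the dual basis of $V''$. Then $L_+=\II v_1+\II v_2^*$ and $L_-=\II v_2+\II v_1^*$ are complementary $G_\ell$-stable Lagrangians. The eigenvalues of $\Phi$ on them are $\alpha,\ell\alpha$ and $\beta,\ell\beta$.

Take $P=W(L_+)\oplus W(L_-)$. Then $P^\perp\cong\mathrm{ad}^0L_+\otimes\chi_K$. If $\ell$ is inert, Frobenius has eigenvalues $-1,-\ell^{\pm1}$ on $P^\perp$. If $\ell$ splits, the residual inertia invariants of $P^\perp$ are spanned by $\mathsf n$, on which Frobenius acts by $\ell$. In neither case are there residual $G_\ell$-invariants. Finally, $(\bar A\otimes\F)^{G_\ell}$ is the orthogonal complement of $\bar\xi$ in $P/\m P$.
\end{proof}

\subsection{Specializations of weight $(2,2)$}
The next result is an analogue of the passage from local splitting to weight one forms in \cite{GV}.

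\begin{proposition}\label{prop:classical}
Suppose that $\FF$ satisfies \textup{(dR)} but not \textup{(Yos)}. There is a non-zero $h\in\II$ such that every specialization $x$ of weight $(2,2)$ with $x(h)\neq0$ is the eigensystem of a classical cusp form of weight $(2,2)$.
\end{proposition}

\begin{proof}
We first change the tame level so as to obtain multiplicity one. The Swan conductors of $\rho_x$ away from $p$ are those of $\bar\rho$. So the prime-to-$p$ conductor of $\rho_x$ takes only finitely many values. By \ref{P1}, it takes a single value $N'$ on a dense set $\mathcal Z$ of classical points of sufficiently regular weight. We apply \S\ref{subsec:class} with the paramodular group of level $N'$.

Let $x\in\mathcal Z$. In a tempered local $L$-packet with trivial central character, only the generic member has paramodular vectors, and at the level of the conductor they form a line \cite[\S7.5]{RS}. All members of a global packet of general type occur with multiplicity one \cite{GT}. The ordinary part at $p$ is a line, and the archimedean packet contributes a line to each of the four coherent cohomology groups. By \ref{P3}, the $x$-eigenspace in each $H^i_\kappa$, with $\kappa=x|_\Lambda$, is therefore one-dimensional.

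After inverting a non-zero element of $\Lambda$, the cohomology modules of the four complexes are projective and commute with specialization. The $x$-eigenspace in $H^i_\kappa$ is then the kernel of the specialization at $x$ of a fixed map between finite projective modules over a localization of $\II$. Its dimension is constant on a non-empty open subset of $\mathrm{Spec}\,\II$. This subset meets $\mathcal Z$, so the constant is $1$.

By Lemma \ref{lem:image}(1), $\bb\neq0$. Choose a non-zero $h\in\bb$ such that all four eigenspaces are lines wherever $h$ does not vanish. By Lemmas \ref{lem:image}(2) and \ref{lem:p}(1), Theorem \ref{thm:BCGP} applies at every $x$ of weight $(2,2)$ with $x(h)\neq0$. The resulting form is cuspidal because $\rho_x$ is irreducible.
\end{proof}

Put $t_i=(1+y_i)(1+p)^{-2}$ and $\Gamma=t_1^{\Z_p}t_2^{\Z_p}\cong\Z_p^2$. Then $\Lambda=\mathcal O[[\Gamma]]$, and a specialization has weight $(2,2)$ exactly when it sends $\Gamma$ into $\mu_{p^\infty}$.

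\begin{theorem}\label{thm:rigid}
Suppose that $\FF$ satisfies \textup{(dR)} but not \textup{(Yos)}, and let $\ell$ be rigid for $\FF$. Then $u_\ell^{p^n}\in\Gamma$ for some $n\geq0$.
\end{theorem}

\begin{proof}
Let $x$ be as in Proposition \ref{prop:classical}, and let $\pi$ be a corresponding cuspidal representation. We show that $x(u_\ell)$ is a root of unity.

The character $\nu_x\epsilon^{-1}$ is even and has $p$-power conductor, so it is the square of a character of $p$-power conductor. Twisting by such a character does not change $\alpha/\beta$. We may thus assume that $\nu_x=\epsilon$. We write $\alpha,\beta$ also for the resulting specialized eigenvalues, so that $\alpha\beta=1$.

Since $\rho_x$ is irreducible, $\pi$ is of general type, and its transfer to $\mathrm{GL}_4$ is generic. Local-global compatibility holds in weight $(2,2)$ up to semisimplification \cite{Mok}, \cite[\S2.7]{BCGP1}. So the transfer of $\pi_\ell$ has unramified cuspidal support $\{\alpha,\ell\alpha,\beta,\ell\beta\}$. As $\alpha/\beta\equiv\pm1$, we have $\alpha/\beta\neq\ell^{\pm1},\ell^{\pm2}$. The generic representation with this support is therefore induced from two twists of the Steinberg representation of $\mathrm{GL}_2$. Since the similitude factor is $\ell\alpha\beta$, it follows that $\pi_\ell$ has type IIIa, VIa or VIb.

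These representations are not spherical and have non-zero $J$-fixed vectors. Their Jacquet modules show that the eigenvalues of $U_\ell$ on these vectors lie in $\{\alpha,\beta\}$ \cite[Tables A.3 and A.15]{RS}. By Lemma \ref{lem:kronecker}, $\alpha$ is a root of unity. Since $u_\ell\equiv1\pmod\m$, we obtain $x(u_\ell)\in\mu_{p^\infty}$.

Now $u_\ell$ is integral over $\Z_p[[\Gamma]]$. So there is a non-zero $F\in\Z_p[[X_1,X_2,X_3]]$ with $F(t_1-1,t_2-1,u_\ell-1)=0$. By Monsky's theorem \cite[Theorem 2.6]{Mo}, the triples $\zeta\in\mu_{p^\infty}^3$ with $F(\zeta-1)=0$ lie in finitely many subgroups of the form $\zeta_1^{m_1}\zeta_2^{m_2}\zeta_3^{m_3}=1$ with $0\neq m\in\Z_p^3$. The points $x$ considered above are dense in $\mathrm{Spec}\,\II$, and $\II$ is a domain. Hence $t_1^{m_1}t_2^{m_2}u_\ell^{m_3}=1$ in $\II$ for one such $m$. As $t_1,t_2$ are independent over $\Z_p$, we have $m_3\neq0$.
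\end{proof}

\section{Constructing Selmer classes}\label{sec:selmer}

We use a version of Ribet's method for the orthogonal module $W$, in place of the generalized matrix algebras of \cite{BC,DP}. Put $\TTT=(\TT/\BB)^{\mathrm{red}}$, and let $A=\xi^\perp\subset W\otimes\TTT$. The line $A^+=W^+\otimes\TTT$ lies in $A$, because $\chi_1/\chi_3$ is residually non-trivial. Call a prime $\ell\mid N$ \emph{minimal} if $W^{I_\ell}\to(W/\m W)^{I_\ell}$ is surjective.

Let $D$ be a $\TTT$-module in which every element is killed by a power of $\m$. Among the classes in $H^1(G_{\Q,S},A\otimes D)$ that are unramified at all minimal primes, let
\begin{itemize}
\item $\Sel_\dR(D)$ consist of those whose restriction to $G_p$ comes from $H^1(G_p,A^+\otimes D)$;
\item $\Sel_\dec(D)$ consist of those whose restriction to $G_p$ is zero.
\end{itemize}
For $*\in\{\dR,\dec\}$, put $\XX_*=\Sel_*(\TTT^\vee)^\vee$, where $\vee$ denotes the Pontryagin dual.

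\begin{proposition}\label{prop:selmer}
Suppose that $\FF$ satisfies $(*)$, where $*\in\{\dR,\dec\}$. Let $\tilde\xi\in W_\II$ be any lift of $\xi\bmod\bb$. For $\phi\in\Hom_\TT(\bb,D)$, put
\[
c_\phi(g)=(1\otimes\phi)(g\tilde\xi-\tilde\xi),
\]
where we identify $\bb W_\II$ with $W\otimes\bb$. Then $\phi\mapsto[c_\phi]$ is an injection $\Hom_\TT(\bb,D)\hookrightarrow\Sel_*(D)$ which does not depend on $\tilde\xi$. In particular, $\XX_*$ surjects onto $\bb\otimes_\TT\TTT$.
\end{proposition}

\begin{proof}
Put $v=g\tilde\xi-\tilde\xi\in\bb W_\II$. Invariance of the form gives $2(\tilde\xi,v)=-(v,v)\in\bb^2$, and $\phi$ kills $\bb^2$. So $c_\phi$ is a cocycle with values in $A\otimes D$. Changing $\tilde\xi$ changes it by a coboundary.

To check each local condition we may therefore choose $\tilde\xi$ freely. At a minimal prime $\ell$, Lemma \ref{lem:lift} provides a lift fixed by $I_\ell$. Under (dec), Lemmas \ref{lem:p} and \ref{lem:lift} provide a lift fixed by $G_p$. Under (dR), they provide a lift whose image in $W_\II/W_\II^+$ is fixed by $G_p$. Then $g\tilde\xi-\tilde\xi\in\bb W_\II^+$ for $g\in G_p$. Thus $[c_\phi]\in\Sel_*(D)$.

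If the map had a non-zero kernel, that kernel would contain some $\phi\neq0$ with values in $D[\m]$. Since $\bar A^{G_\Q}=0$, the map $H^1(A\otimes D[\m])\to H^1(A\otimes D)$ is injective. So we may assume $D=\F$. If $c_\phi$ is a coboundary, we can alter $\tilde\xi$ by an element of $\bb W_\II$ so that it is invariant modulo $\ker\phi$. By \eqref{eq:B}, $\bb\subset\ker\phi$, which is a contradiction. The last assertion follows by taking $D=\TTT^\vee$ and dualizing.
\end{proof}

\begin{remark}\label{rem:compare}
Assume \cite[Set-up 1.1]{DP} and take $N=M\Delta_K$. By \eqref{eq:B}, our $\BB$ is the ideal $\BB$ of \cite[Theorem 4.1]{DP}. By \cite[\S8]{DP}, our $\TTT$ is then their ring $\TT^{\mathrm{Yos}}$, up to extension of scalars. The explicit inertial shapes in \cite[Theorem 4.1(5),(6)]{DP} show that every prime dividing $N$ is minimal.

The restriction of $A\otimes\TTT^\vee$ to $G_K$ is their module $\mathfrak D$. The line $A^+$ consists of the homomorphisms between the two planes which kill the ordinary line of the first and land in the ordinary line of the second. So restriction to $G_K$, which is injective as $p$ is odd, embeds $\Sel_\dR(\TTT^\vee)$ in $\Sel_{\mathrm{int}}(K,\mathfrak D)$ and $\Sel_\dec(\TTT^\vee)$ in $\Sel_{\mathrm{ur},p}(K,\mathfrak D)$.
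\end{remark}

\begin{lemma}\label{lem:lambda}
In the situation of Proposition \ref{prop:selmer}, let $\ell$ be rigid for $\FF$. Then $u_\ell-1\in\bb$, and $\lambda_\ell(c_\phi)=\pm\phi(u_\ell-1)$ for all $\phi\in\Hom_\TT(\bb,\overline\F_p)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:ell} and \ref{lem:lift}, $(P^\perp/\bb P^\perp)^{G_\ell}=0$. So we may take $\tilde\xi=w_++w_-$, with $w_\pm$ in the two isotropic lines of $P$. Since $2(w_+,w_-)\equiv1\pmod\m$, the vectors $w_\pm$ generate these lines, and $a_\ell\equiv\pm(w_+-w_-)$. Now
\[
\Frob_\ell\,\tilde\xi-\tilde\xi=(u_\ell-1)w_++(u_\ell^{-1}-1)w_- .
\]
This lies in $\bb W_\II$, so $u_\ell-1\in\bb$. Modulo $\m\bb W_\II$ it equals $(u_\ell-1)(w_+-w_-)$, which gives the formula.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

\thmone*

Let $*\in\{\dR,\dec\}$. By Lemma \ref{lem:p}(3), it is enough to rule out a family satisfying $(*)$ but not (Yos). For such a family $\bb\neq0$, by Lemma \ref{lem:image}(1).

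Let $\p$ be a prime of $\II$ minimal over $\bb$, with residue field $k(\p)$. It defines a prime of $\TTT$. The ring $\II$ is a complete local domain of dimension $3$. Proposition \ref{prop:selmer} and Krull's height theorem give
\[
\dim_{k(\p)}\XX_*\otimes k(\p)\ \geq\ \dim_{k(\p)}\bb\otimes k(\p)\ \geq\ \mathrm{ht}\,\p\ =\ 3-\dim\II/\p\ \geq\ 1 .
\]
If $\dim\II/\p=2$, this contradicts pseudo-nullity. If $\dim\II/\p=1$, it contradicts cyclicity at $\p$. If $\dim\II/\p=0$, it contradicts generation by two elements. \qed

\section{Proof of Theorem \ref{thm:two}}

\thmtwo*

Suppose again that $\FF$ satisfies $(*)$ but not (Yos). Then $\bb\neq0$, and $\FF$ satisfies (dR) by Lemma \ref{lem:p}(2). Let $U\subset1+\m\II$ be the $\Z_p$-submodule generated by the $u_\ell$ for $\ell\in\Sigma$, and put $d=\dim_{\F_p}U/U^p$. By Lemma \ref{lem:lambda}, $U\subset1+\bb$.

\begin{claim}\label{claim:height}
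$\dim_\F\bb/\m\bb\geq d$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:height}]
Let $r$ be the rank of $U$. By Theorem \ref{thm:rigid}, $U\cap\Gamma$ also has rank $r$. The ring $\II/\bb$ is finite over $\mathcal O[[\Gamma/(U\cap\Gamma)]]$, which has dimension $3-r$. If $U$ is torsion-free, then $d=r$.

Otherwise the torsion subgroup of $U$ is cyclic, because $\II$ is a domain, and $d=r+1$. In this case $\bb$ contains $\zeta-1$ for a primitive $p$th root of unity $\zeta$, hence contains $p$. So $\II/\bb$ is finite over $\F[[\Gamma/(U\cap\Gamma)]]$, which has dimension $2-r$.

In both cases $\dim\II/\bb\leq3-d$, and the claim follows from Krull's height theorem.
\end{proof}

The map $u\mapsto u-1$ is a homomorphism $U/U^p\to\bb/\m\bb$. It induces an $\overline\F_p$-linear map
\[
\Hom_\TT(\bb,\overline\F_p)\longrightarrow\Hom_{\F_p}(U/U^p,\overline\F_p).
\]
The source is non-zero and has dimension at least $d$, and the target has dimension $d$. So either the map has a non-zero kernel, or it is bijective and $d\geq1$. In both cases some $\phi\neq0$ is sent into $\Hom_{\F_p}(U/U^p,\F_p)$.

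By Proposition \ref{prop:selmer}, $c_\phi$ is a non-zero class in $\Sel_*(\overline\F_p)$. By Lemma \ref{lem:lambda}, $\lambda_\ell(c_\phi)\in\F_p$ for every $\ell\in\Sigma$. This contradicts the hypothesis. \qed

\section{Proof of Theorem \ref{thm:three}}

\thmthree*

In this section $\bar A$ is taken over $\F_q$, the set $S_0$ consists of the places dividing $N_0p\infty$, and $L$ is the field cut out by $\bar\rho$ and $\mu_p$. The words \emph{inert} and \emph{split} refer to admissible primes outside $S_0$. Implied constants depend only on $\bar\rho$ and $N_0$.

\subsection{Reduction to a count of cohomology classes}
At an inert or split prime $\ell$, Frobenius acts on $\bar A$ with eigenvalues $1$, $\chi_K(\ell)$ and $\chi_K(\ell)\ell^{\pm1}$. The quotient $H^1(G_\ell,\bar A)/H^1_{\mathrm{ur}}$ is isomorphic to the eigenspace for the eigenvalue $\ell$. So it has order $q$ if $\ell$ is split. If $\ell$ is inert, it is zero, and $H^1(G_\ell,\bar A)=H^1_{\mathrm{ur}}$ has order $q$.

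Fix $\theta\in\F_{q^2}\smallsetminus\F_q$ with $\theta^2\in\F_q$. For inert $\ell$, exactly one of $a_\ell$ and $\theta a_\ell$ lies in $\bar A$; call it $a_\ell'$. Define a subgroup of order $p$ by
\[
\mathcal L_\ell=\{c\in H^1(G_\ell,\bar A):(c(\Frob_\ell),a'_\ell)\in\F_p\}.
\]
A \emph{bad class} for $Q\in\NN$ is a non-zero $c\in H^1(\Q,\bar A)$ which is unramified outside $S_0$ and $Q$, and which lies in $\mathcal L_\ell$ at every inert $\ell\mid Q$.

Suppose that the conclusion of the theorem fails for $Q$. The inert primes dividing $Q$ are rigid for the offending family. Theorem \ref{thm:two} gives a non-zero class $c$ with coefficients in $\bar A\otimes\overline\F_p$ such that $(c(\Frob_\ell),a'_\ell)\in\F_p\cup\theta\F_p$ at these primes. Expand $c$ in an $\F_q$-basis of $\overline\F_p$ containing $1$ and $\theta$. Any non-zero coordinate is a bad class. It therefore suffices to show that the $Q$ admitting a bad class have relative density zero in $\NN$.

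\subsection{Densities}
Since $\SL_2(\F_q)$ is perfect, $\Gal(L/K(\mu_p))=\SL_2(\F_q)^2$. The cosets of this subgroup in $\Gal(L/\Q)$ are indexed by the pairs $(\chi_K(\ell),\ell\bmod p)$. Fix a class $\ell\bmod p$ with $\ell^4\neq1$, which exists as $p\geq7$. Let $\bar\nu_\ell$ be the corresponding value of $\bar\nu$. Among the $2\times2$ matrices of a given non-zero determinant, those with two prescribed distinct eigenvalues in $\F_q$ (of that product) have proportion $1/(q-1)$.

An element $g$ of the coset with $\chi_K=-1$ is admissible exactly when $g^2$ has eigenvalues $-\bar\nu_\ell\ell^{\pm1}$ on $\bar V_1$. Such $g$ have proportion $1/(q-1)$. An element of the coset with $\chi_K=1$ is admissible exactly when it has eigenvalues $b,\ell b$ on both planes, for one of the two roots $b\in\F_p$ of $\ell b^2=\bar\nu_\ell$. Such elements have proportion $2/(q-1)^2$. As $q\geq49$, the densities $\delta_{\mathrm i}$ and $\delta_{\mathrm s}$ of the inert and split primes satisfy
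\begin{equation}\label{eq:dens}
0<\delta_{\mathrm s}=\frac{2\delta_{\mathrm i}}{q-1}\leq\frac{\delta_{\mathrm i}}{24}.
\end{equation}

Put $\delta=\delta_{\mathrm i}+\delta_{\mathrm s}$. We use Mertens' estimate for Chebotarev sets of primes and two standard counts. The first is \cite[\S2]{Se}:
\begin{equation}\label{eq:total}
\#\{Q\in\NN:Q\leq X\}\asymp X(\log X)^{\delta-1}.
\end{equation}
The second is \cite[Theorem 01]{HT}: if $f$ is multiplicative and $0\leq f\leq2$ on primes, then
\begin{equation}\label{eq:HT}
\sum_{n\in\NN,\ n\leq Z}f(n)\ll\frac{Z}{\log Z}\exp\Big(\sum_{\ell\in\NN\text{ prime},\ \ell\leq Z}\frac{f(\ell)}{\ell}\Big).
\end{equation}

Let $\bar A'=\Hom_{\F_p}(\bar A,\mu_p)$.

\begin{claim}\label{claim:onto}
Let $E$ be $\bar A$ or $\bar A'$. Every non-zero class in $H^1(\Q,E)$ restricts to a surjective homomorphism $G_L\to E$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:onto}]
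The normal subgroup $\{\pm1\}^2$ of $\Gal(L/\Q)$ has order prime to $p$ and no invariants on $E$. So $H^1(\Gal(L/\Q),E)=0$, and the restriction is non-zero. Its image is a Galois-stable subgroup of $E$. The $\F_p$-span of $\SL_2(\F_q)$ is $M_2(\F_q)$, so the $\F_p$-span of $\SL_2(\F_q)^2$ acting on $E$ is $\mathrm{End}_{\F_q}(E)$. The image is therefore all of $E$.
\end{proof}

\subsection{Classes ramified only at small primes}
Fix a large power of two $z_0>N_0p$. There are finitely many non-zero classes $c\in H^1(\Q,\bar A)$ unramified at all primes greater than $z_0$. For $h\in G_L$ we have $c(hg)=c(h)+c(g)$. So by Claim \ref{claim:onto}, each such $c$ lies outside $\mathcal L_\ell$ for a Chebotarev set of inert primes $\ell$ of positive density. If $c$ is bad for $Q$, then $Q$ has no prime factor in this set. By \eqref{eq:HT}, the number of $Q\leq X$ with a bad class of this kind is $o(X(\log X)^{\delta-1})$.

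\subsection{Classes ramified at a large prime}
Every other bad class has a largest ramified prime $r>z_0$. This prime divides $Q$, and it is split because all classes are unramified at inert primes. Write $Q=nr$ and call $(n,r)$ a \emph{bad pair}. We count the bad pairs with $z<r\leq2z$, where $z\geq z_0$.

Put $t=\log\log z$, $y=\exp\sqrt{\log z}$ and $k=\lceil\delta_{\mathrm i}t/4\rceil$. Call $n\in\NN$ \emph{typical} if it has at least $k$ inert prime factors up to $y$, and at most $\delta_{\mathrm i}t/12$ split prime factors up to $2z$. Below, $\gamma>0$ is a sufficiently small constant depending only on $\bar\rho$.

\begin{claim}\label{claim:atypical}
For $Z\geq y$, the number of $n\in\NN$ up to $Z$ that are not typical is $\ll Z(\log Z)^{\delta-1}(\log z)^{-\gamma}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:atypical}]
Let $\omega_{\mathrm i}(n)$ and $\omega_{\mathrm s}(n)$ be the two numbers of prime factors in question. If $n$ is not typical, then
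\[
2^{k-\omega_{\mathrm i}(n)}+2^{\omega_{\mathrm s}(n)-\delta_{\mathrm i}t/12}\geq1.
\]
Sum over $n$ using \eqref{eq:HT}, \eqref{eq:dens} and $\log\log y=t/2$. The result is
\[
\ll Z(\log Z)^{\delta-1}\Big(e^{\delta_{\mathrm i}t(\log2-1)/4}+e^{\delta_{\mathrm i}t(1-2\log2)/24}\Big).
\]
Both exponents are negative multiples of $t$.
\end{proof}

\begin{claim}\label{claim:typical}
For typical $n$, the number of $r\in(z,2z]$ such that $(n,r)$ is a bad pair is $\ll z(\log z)^{-1-\gamma}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:typical}]
Let $\Sigma$ consist of the $k$ smallest inert prime factors of $n$. Let $\mathcal H\subset H^1(\Q,\bar A')$ be the group of classes which are zero at $S_0$, lie in $\mathcal L_\ell^\perp$ at each $\ell\in\Sigma$, and are unramified elsewhere. For $\ell\in\Sigma$ we have $\#\mathcal L_\ell^\perp=q/p$ and $H^0(G_\ell,\bar A')=0$. The Greenberg--Wiles formula \cite[\S2.3]{DDT} gives
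\begin{equation}\label{eq:H}
\#\mathcal H\gg(q/p)^k\geq q^{k/2}\geq q^{\delta_{\mathrm i}t/8}.
\end{equation}
This is the essential use of the hypothesis $q>p$.

At a split prime $r$, local duality identifies $H^1(G_r,\bar A)/H^1_{\mathrm{ur}}$ with the group of $\Frob_r$-invariant homomorphisms $\mu:\bar A'\to\F_p$. The local pairing with $\mathcal H$ is the functional
\[
\varphi_{r,\mu}:\mathcal H\to\F_p,\qquad d\mapsto\mu(d(\Frob_r)).
\]
Suppose that $(n,r)$ is a bad pair, with bad class $c$. For $d\in\mathcal H$, the local pairings of $c$ and $d$ sum to zero. They vanish at $S_0$, at $\Sigma$, and wherever both classes are unramified. So for some $\mu\neq0$, the functional $\varphi_{r,\mu}$ is a sum of functionals $\varphi_{r',\mu'}$, one for each split prime $r'\leq2z$ dividing $n$. The set of such sums does not depend on $r$, and has at most $q^{\delta_{\mathrm i}t/12}$ elements.

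Fix a functional $\varphi$ in this set, an element $g\in\Gal(L/\Q)$, and a non-zero $g$-invariant $\mu$. There are $O(1)$ pairs $(g,\mu)$. We bound the number of split $r\leq2z$ with $\Frob_r|_L=g$ and $\varphi_{r,\mu}=\varphi$.

Let $F$ be the fixed field of $g$ in $L$, and write $e(a)=\exp(2\pi ia/p)$. For $d\in\mathcal H$, the function $\psi_d=e\circ\mu\circ d$ is a character of $G_F$, hence a Hecke character of $F$. If $d\neq0$, it has order $p$ by Claim \ref{claim:onto}, so it is not real. It is unramified outside $\Sigma$ and tame at $\Sigma$. So the logarithm of the norm of its conductor is $\ll k\log y\ll t\sqrt{\log z}$. The prime ideal theorem for non-real Hecke characters \cite[Theorems 5.13 and 5.35]{IK} gives, uniformly in $d\neq0$,
\[
\sum_{\mathrm N\mathfrak r\leq2z}\psi_d(\mathfrak r)\ll z\exp\big(-(\log z)^{1/3}\big).
\]
Here $\mathfrak r$ runs over the primes of $F$ not above $S_0\cup\Sigma$.

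Each $r$ being counted lies under a prime $\mathfrak r$ of norm $r$ with $\psi_d(\mathfrak r)=e(\varphi(d))$ for all $d\in\mathcal H$. By orthogonality, the number of such $r$ is at most
\[
\frac1{\#\mathcal H}\sum_{d\in\mathcal H}e(-\varphi(d))\sum_{\mathrm N\mathfrak r\leq2z}\psi_d(\mathfrak r)\ll\frac{z}{\#\mathcal H\,\log z}+z\exp\big(-(\log z)^{1/3}\big).
\]
Sum over $\varphi$, $g$ and $\mu$, and apply \eqref{eq:H}. The total is $\ll z(\log z)^{-1}q^{-\delta_{\mathrm i}t/24}$, which proves the claim.
\end{proof}

Put $Y=\exp\sqrt{\log X}$. If $z\leq X/Y$, then $X/z\geq y$. Apply Claim \ref{claim:typical} and \eqref{eq:total} to the typical $n\leq X/z$, and Claim \ref{claim:atypical} and Chebyshev's bound to the others. The number of bad pairs with $nr\leq X$ and $z<r\leq2z$ is then
\[
\ll X\big(\log(X/z)\big)^{\delta-1}(\log z)^{-1-\gamma}.
\]
Sum this over the powers of two $z\geq z_0$. The terms with $z\leq\sqrt X$ contribute $\ll X(\log X)^{\delta-1}(\log z_0)^{-\gamma}$. The terms with $\sqrt X<z\leq X/Y$ contribute $\ll X(\log X)^{\delta-1-\gamma}$. The remaining pairs have $n<Y$, and their number is
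\[
\ll\frac X{\log X}\sum_{n\in\NN,\ n<Y}\frac1n\ll X(\log X)^{\delta/2-1}.
\]
Together with the count for small primes and \eqref{eq:total}, this shows that the $Q$ admitting a bad class have upper relative density $\ll(\log z_0)^{-\gamma}$. Since $z_0$ is arbitrarily large, the theorem follows. \qed

\section{Limitations of the method}\label{sec:limits}

One expects (GV1) and (GV2) to hold at every level under Set-up \ref{setup}. Our arguments fall short of this in two ways.

First, Theorem \ref{thm:rigid} needs primes with non-trivial monodromy. At level $\Delta_K$, for example, there are no rigid primes, and Theorem \ref{thm:one} is the best that we can prove.

Second, Theorem \ref{thm:rigid} shows that a power of $u_\ell$ lies in $\Gamma$, and not that $u_\ell=1$. This is why Theorem \ref{thm:two} involves the condition $\lambda_\ell(c)\in\F_p$ instead of $\lambda_\ell(c)=0$. When $q=p$, the subgroup $\mathcal L_\ell$ is all of $H^1(G_\ell,\bar A)$, and the count in the previous section gives nothing.

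\end{document}
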